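# Exact self-trapping crossovers in an atomic Josephson junction with two bosonic species

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study macroscopic quantum self-trapping (MQST) of two interacting condensates in a symmetric double well, described by the coupled pendula equations. For arbitrary parameters we find the optimal energy window outside which a given species is trapped. When the intra- and inter-species interactions have a common strength $|U|$ and the tunnelling amplitudes $K_1,K_2$ differ, we obtain a criterion that is necessary and sufficient for almost every initial state, at any populations. There are two distinct crossovers: the imbalance first acquires a non-zero average, and only later stops changing sign. For $N$ atoms divided equally between the species and loaded in one well, the second occurs at $|U|N=4\sqrt{K_1K_2}$. For almost every initial state the criterion for the second crossover survives a small detuning of the interactions. Finally, we prove that for every other choice of interactions that couples the species, the energy is the only independent rational constant of motion.

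## 1. Introduction

A condensate in a double well realizes an atomic Josephson junction (AJJ). Its population imbalance can remain locked on one side, as predicted by Smerzi *et al.* [1] and observed by Albiez *et al.* [2]. With one species there is a single degree of freedom, and the energy decides whether MQST occurs.

For binary mixtures, coupled pendula equations were derived in [3,4,5]. Satija *et al.* [4] related MQST to the instability of the symmetric stationary points. Mazzarella *et al.* [5] obtained a crossover value of the inter-species interaction from an energy inequality, for species with identical parameters. Later work dealt with nearly equal scattering lengths [6] and gave numerical evidence of chaos [7,8]. When all interactions and all tunnelling amplitudes coincide, the total pseudospin obeys the one-species equations [6,9]. Links [10] showed that a multi-species junction with a common interaction remains integrable when the tunnelling depends on the species. To our knowledge, no necessary and sufficient MQST criterion is known for interacting species with unequal tunnelling, and the integrable cases have not been classified.

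The purpose of this paper is to determine what conservation laws imply for MQST. We first correct the crossover of [5] and extend it to all parameters. We then replace the energy inequality by an exact criterion for the family of interactions considered by Links. Last, we prove that no other coupled junction has a second rational constant of motion.

Several tools are borrowed. The second conservation law used below is the classical counterpart of that of [10]. Dynamical regimes were classified by the roots of a spectral polynomial for fermionic condensates in [11]. Amplitude bounds in terms of branch points are due to Bertola and Tovbis [12] and to Wright [13], who also factorizes the spectral polynomial at critical points. Sign labels of real tori and their winding numbers appear in the sine-Gordon work of Grinevich and Novikov [14]. The non-integrability proof uses Ziglin's leading-term argument [15] and follows the spirit of [16].

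## 2. AJJ with two bosonic species: exact approach

We set $\hbar=1$. Species $i=1,2$ has $N_i>0$ atoms, tunnelling amplitude $K_i>0$, fractional imbalance $z_i$ and relative phase $\theta_i$. The interactions $U_1,U_2,U_{12}$ are arbitrary real numbers. With $j\ne i$, the coupled pendula equations [5] are

$$\dot z_i=-2K_i\sqrt{1-z_i^2}\,\sin\theta_i,\qquad 
\dot\theta_i=U_iN_iz_i+U_{12}N_jz_j+\frac{2K_iz_i\cos\theta_i}{\sqrt{1-z_i^2}} .\tag{1}$$

Put $\kappa_i=2K_i$, $N=N_1+N_2$, $p_i=N_iz_i$ and $x_i+\mathrm i y_i=N_i\sqrt{1-z_i^2}\,e^{\mathrm i\theta_i}$. Then (1) becomes a flow on two spheres,

$$\dot x_i=-h_iy_i,\qquad \dot y_i=h_ix_i+\kappa_ip_i,\qquad \dot p_i=-\kappa_iy_i,\qquad h_i=U_ip_i+U_{12}p_j,\tag{2}$$

with Hamiltonian

$$H=\tfrac12U_1p_1^2+\tfrac12U_2p_2^2+U_{12}p_1p_2-\kappa_1x_1-\kappa_2x_2 .\tag{3}$$

The *flip* $(y_2,p_2)\to(-y_2,-p_2)$ reverses the sign of $U_{12}$ and leaves the other parameters unchanged.

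An imbalance is *trapped on average* if its time average is non-zero, which is the definition in [5]. It is *strictly trapped* if it stays bounded away from zero at all times.

### The energy window

The maximum of $\frac12Up_j^2-\kappa_jx_j$ on the $j$th sphere is

$$M_j(U)=\begin{cases}\kappa_jN_j,&UN_j\le\kappa_j,\\[2pt] \frac12UN_j^2+\kappa_j^2/(2U),&UN_j>\kappa_j,\end{cases}$$

and its minimum is $-M_j(-U)$. On the set $p_i=0$ we have $H=-\kappa_iN_i\cos\theta_i+\frac12U_jp_j^2-\kappa_jx_j$. There $H$ takes exactly the values between

$$E_i^\pm=\pm\big[\kappa_iN_i+M_j(\pm U_j)\big].\tag{4}$$

Outside this interval the compact energy shell misses $p_i=0$. Every interior value is attained with $\sin\theta_i\neq0$, hence with $\dot p_i\ne0$. This proves the following.

**Result 1.** *If $H>E_i^+$ or $H<E_i^-$, species $i$ is strictly trapped. At every energy between $E_i^-$ and $E_i^+$ there is an orbit on which $z_i$ changes sign.*

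The thresholds do not depend on $U_{12}$. If $H^\circ$ is the initial energy evaluated at $U_{12}=0$, and $z_1(0)z_2(0)\neq0$, the two crossover values are

$$U_{12}^\pm=\frac{E_i^\pm-H^\circ}{N_1N_2\,z_1(0)z_2(0)} .\tag{5}$$

For identical species with $U_1N_1\le2K_1$, $U_{12}^+$ is the crossover of [5]. For $U_1N_1>2K_1$, the condition $H>4K_1N_1$ used there does not guarantee that a given species keeps its sign.

The lower crossover is absent from [5], although it is the one that explains Fig. 4 of that paper. Those data give $H\simeq-4.31K_1N_1$, below $E_i^-=-4K_1N_1$.

### The spectral polynomial

Let now

$$U_1=U_2=U\neq0,\qquad U_{12}=\pm U,\qquad K_1\ne K_2,\tag{6}$$

and consider the collective imbalance $Z=(N_1z_1\pm N_2z_2)/N$. By the flip we may take the upper sign. Set $(X_j,Y_j,P_j)=U(x_j,y_j,p_j)$ and $P=P_1+P_2=UNZ$.

In an auxiliary variable $m$, define $\Pi_1=m+\kappa_2^2$, $\Pi_2=m+\kappa_1^2$, $\Pi=\Pi_1\Pi_2$, and

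$$a=\Pi+\sum_j\kappa_jX_j\Pi_j,\qquad b=\sum_j\kappa_jY_j\Pi_j,\qquad C=\sum_jP_j\Pi_j .\tag{7}$$

Since $\kappa_1\neq\kappa_2$, the six spin components correspond bijectively to triples of real polynomials, with $a$ monic quadratic and $b,C$ of degree at most one. Using $\kappa_j^2\Pi_j=\Pi-m\Pi_j$, Eq. (2) becomes

$$\dot a=-Pb,\qquad\dot b=Pa-mC,\qquad\dot C=-b .\tag{8}$$

The monic quartic $r=a^2+b^2-mC^2$ is therefore conserved. Partial fractions give

$$r=r_*-\Pi\,(G_1\Pi_1+G_2\Pi_2),\qquad r_*=\Pi^2+U^2\sum_j\kappa_j^2N_j^2\Pi_j^2,\tag{9}$$

$$G_i=P_i^2-2\kappa_iX_i+2\,\frac{\kappa_1\kappa_2(X_1X_2+Y_1Y_2)+\kappa_i^2P_1P_2}{\kappa_i^2-\kappa_j^2},\qquad G_1+G_2=2UH .\tag{10}$$

The constants $G_1$ and $H$ are independent. Indeed, where $Y_1=0$ and $X_1Y_2\ne0$, a change of $\theta_1$ alters $G_1$ but not $H$ to first order, while a change of $\theta_2$ alters $H$.

Put $R(\eta)=r(\eta^2)$ and suppose that its eight roots are simple. On the imaginary axis $R$ is a sum of squares, so it has no simple root there. Let $\eta_1,\dots,\eta_4$ be the roots with positive real part, and let

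$$S=\eta_1+\eta_2+\eta_3+\eta_4 .$$

An even number $2\ell$ of them are real. We list these first, in decreasing order.

On the positive axis, $R$ is negative exactly on $\ell$ *bands*: $(\eta_2,\eta_1)$ if $\ell\geq1$, and also $(\eta_4,\eta_3)$ if $\ell=2$. On a band $C(\eta^2)$ cannot vanish. Its sign $\sigma_k$ on the $k$th band is thus conserved. All these quantities are computed from the initial state by solving one quartic equation.

**Result 2.** *Assume (6).*

*(i) If $R$ has simple roots, the orbit lies on an invariant two-torus, on which the exact range of $P=UNZ$ is the following.*

| Case | Range |
|---|---|
| $\ell=0$ | $-S\le P\le S$ |
| $\ell=1$, or $\ell=2$ with $\sigma_1=\sigma_2$ | $2\eta_1-S\le\sigma_1P\le S$ |
| $\ell=2$ with $\sigma_1\ne\sigma_2$ | $\eta_1-\eta_2+\eta_3-\eta_4\le\sigma_1P\le\eta_1+\eta_2-\eta_3+\eta_4$ |

*If $\ell=0$, the time average $\langle Z\rangle$ vanishes.*

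*(ii) For almost every initial state, $R$ has simple roots, the orbit is dense on its torus, and*

$$\langle Z\rangle\ne0\iff\ell\ge1,\tag{11}$$

$$Z\text{ is strictly trapped}\iff(\ell\ge1\text{ and }2\eta_1>S)\ \text{ or }\ (\ell=2\text{ and }\sigma_1\ne\sigma_2).\tag{12}$$

*(iii) For almost every initial state, the verdict (12) remains correct for all $(U_1,U_2,U_{12})$ in some neighbourhood of $(U,U,\pm U)$.*

We prove this in five steps.

**Step 1: the level sets are tori.** We show that $(a,b,C)\mapsto r$ has surjective differential when $R$ has simple roots. The variations are

$$\delta r=2(a\,\delta a+b\,\delta b-mC\,\delta C),$$

with $\delta a,\delta b,\delta C$ arbitrary of degree at most one.

Every real linear functional on cubics $q$ can be written as the coefficient of $m^3$ in $\tau q\bmod r$, with $\tau$ a real polynomial of degree at most three. Suppose that it annihilates every $\delta r$. Then the remainders $\hat a,\hat b,\hat C$ of $\tau a,\tau b,\tau mC$ modulo $r$ have degree at most one. Moreover,

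$$m(\hat a^2+\hat b^2)-\hat C^2\equiv m\tau^2r\equiv0\pmod r .$$

The left side has degree at most three, so it is zero. Comparing the parities of the degrees gives $\hat a=\hat b=\hat C=0$. If $\tau$ were non-zero at a root of $r$, then $a,b,C$ would all vanish there and the root would be double. Hence $\tau=0$.

By (9), $dG_1$ and $dG_2$ are then independent along the level set in the product of spheres. They Poisson commute because $G_1+G_2=2UH$. By the Liouville–Arnold theorem [17], each component of the level set is a two-torus carrying a linear flow.

**Step 2: the range.** The tangent planes of a torus are spanned by the Hamiltonian vector fields of $G_1$ and $G_2$. The function $P$ generates a common rotation of the two spins, so $\{P,G_j\}$ is a non-zero multiple of $Y_j$. The critical points of $P$ on a torus are therefore the *turning points* $Y_1=Y_2=0$.

At a turning point,

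$$R(\eta)=f(\eta)f(-\eta),\qquad f(\eta)=a(\eta^2)-\eta\,C(\eta^2)=\eta^4-P\eta^3+\cdots .\tag{13}$$

Conversely, every such factorization with $f$ real and monic defines a turning point. The roots of $f$ are $\varepsilon_k\eta_k$, with signs $\varepsilon_k=\pm1$ that agree on conjugate pairs. Consequently

$$P=\sum_k\varepsilon_k\eta_k .\tag{14}$$

On a band $|\eta C|>|a|$, so $f$ and $C$ have opposite signs. Counting the roots of $f$ to the right of the band gives

$$\sigma_1=\varepsilon_1,\qquad\sigma_2=\varepsilon_1\varepsilon_2\varepsilon_3 .\tag{15}$$

Each choice of the $\ell$ signs $\sigma_k$ thus contains exactly four turning points. A smooth function on a two-torus has at least three critical points, by the Lusternik–Schnirelmann theorem. Each choice of signs therefore corresponds to exactly one torus.

By (14) and (15), the four critical values on that torus are:

- $P=\pm2\,\mathrm{Re}\,\eta\pm2\,\mathrm{Re}\,\eta'$ for $\ell=0$, where $\eta,\eta'$ represent the two conjugate pairs;
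- $\sigma_1P=\eta_1\pm\eta_2\pm2\,\mathrm{Re}\,\eta_3$ for $\ell=1$;
- $\sigma_1P=\eta_1\pm(\eta_2+\sigma_1\sigma_2\eta_3)\pm\eta_4$ for $\ell=2$.

Their extremes give the table. The lower bound in its last row is always positive, so (12) holds on every dense orbit.

The same method gives the range of each species separately. From (10), the critical points of $P_1$ on a torus satisfy $Y_1=X_1Y_2=0$. They are of two kinds:

- The four turning points, where $P_1=\mathrm{Im}f(\mathrm i\kappa_1)/[\kappa_1(\kappa_1^2-\kappa_2^2)]$.
- Any points of the torus with $z_1=\pm1$. There $G_1$ fixes $P_2$ and $H$ fixes $X_2$, so one checks directly whether such a point exists and has the right signs $\sigma_k$.

The range of $P_1$ is the interval spanned by these values, and likewise for $P_2$.

**Step 3: the time average.** Let $\zeta=a+\mathrm ib$. Equation (8) gives

$$\dot\zeta=\mathrm iP\zeta-\mathrm imC .\tag{16}$$

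Since $|\zeta(0)|^2=r(0)>0$, the angle $\varphi=\arg\zeta(0)$ is well defined on the torus, and $\dot\varphi=P$. Let $\mathbf k\in\mathbb Z^2$ be its winding vector and $\boldsymbol\omega$ the frequency vector. Then $\langle P\rangle=\mathbf k\cdot\boldsymbol\omega$ on every orbit of the torus.

If $\ell=0$, the level set is a single torus. It is invariant under the exchange of the wells, which reverses $P$. Hence $\langle P\rangle=0$, and (i) is proved.

If $\ell\ge1$, then $\mathbf k\neq0$. Otherwise $\varphi$ would be a real-valued function on the torus. The involution $Y_j\to-Y_j$ preserves the torus and would send $\varphi$ to $2\pi n-\varphi$, with $n$ constant. All four turning points would then have $\varphi=\pi n$, and so the same sign of $f(0)$. But reversing $\varepsilon_{2\ell}$ changes the sign of $f(0)$ and preserves (15), a contradiction.

Thus (11) holds whenever the two frequencies are incommensurate.

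**Step 4: the frequencies are almost always incommensurate.** Let $m_1,m_2$ be the roots of $\zeta$ and set $\nu_k=\mathrm im_kC(m_k)$. The points $(m_k,\nu_k)$ lie on the genus-two curve

$$\Gamma:\quad\nu^2=m\,r(m).$$

By (16), $\dot m_1=\nu_1/(m_1-m_2)$ and $\dot m_2=\nu_2/(m_2-m_1)$. Therefore

$$\sum_k\frac{dm_k}{\nu_k}=0,\qquad\sum_k\frac{m_k\,dm_k}{\nu_k}=dt .\tag{17}$$

The Abel map [18] thus sends the torus into the Jacobian of $\Gamma$ and turns the flow into motion with velocity $(0,1)$. This extends by continuity to the points where (17) is singular.

Let $\gamma_1,\gamma_2\in H_1(\Gamma,\mathbb Z)$ be the images of two basis cycles of the torus. Averaging (17) over time shows that the real class $\gamma=\omega_1\gamma_1+\omega_2\gamma_2$ satisfies

$$\gamma\ne0,\qquad I_\gamma:=\oint_\gamma\frac{dm}{\nu}=0 .$$

Suppose that $\omega_1:\omega_2$ is constant along an analytic family of tori. Then a fixed real class $\gamma\ne0$ has $I_\gamma\equiv0$, and this identity persists under analytic continuation in the parameter. We show that this is impossible at fixed energy, apart from finitely many energies.

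Write (9) as $r=r_*-(\beta m+\alpha)\Pi$, where $\beta=2UH$ and $\alpha=\kappa_2^2G_1+\kappa_1^2G_2$. The roots of $r$ solve

$$\psi(m)=\alpha,\qquad\psi=r_*/\Pi-\beta m .$$

This rational function has degree four, because $r_*$ and $\Pi$ are coprime.

The graph of $r_*/\Pi$ is an irreducible algebraic curve and is not a line. It has finitely many inflections, finitely many bitangents, and finitely many tangents through its point above $m=0$. Exclude the corresponding slopes $\beta$. Then at each singular value of $\alpha\in\mathbb C$ exactly two of the five finite branch points of $\Gamma$ collide.

Let $\delta$ be the cycle that vanishes in such a collision. By the Picard–Lefschetz formula [19], a loop around the singular value sends $\gamma$ to $\gamma+n\langle\gamma,\delta\rangle\delta$, where $n\neq0$ and $\langle\cdot,\cdot\rangle$ is the intersection form. At the collision $I_\delta$ tends to $2\pi\mathrm i$ times a non-zero residue. So $I_\gamma\equiv0$ forces $\langle\gamma,\delta\rangle=0$.

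The four solutions of $\psi(m)=\alpha$ are permuted transitively by these loops, and one of them meets $m=0$ at $\alpha=\psi(0)$. The colliding pairs therefore connect all five finite branch points. Four pairs forming a tree give vanishing cycles that are independent modulo 2 [18], and hence a basis of $H_1(\Gamma,\mathbb R)$. It follows that $\gamma=0$, a contradiction.

The frequency ratio is therefore a non-constant analytic function of $\alpha$ on each interval of regular values. For each non-excluded $\beta$, only countably many $\alpha$ give a multiple root, a rational ratio, or a stationary ratio. Since $\alpha$ and $\beta$ are independent analytic functions of the state, the exceptional states have measure zero. This proves (ii).

**Step 5: detuned interactions.** We use Arnold's stability theorem for analytic systems with two degrees of freedom [17, Appendix 8]. Suppose that, at a given torus, the frequency ratio has non-zero derivative along the energy level. Then an orbit starting on that torus stays forever in any prescribed neighbourhood of it, provided the perturbation of the Hamiltonian is small enough.

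By Step 4 the hypothesis holds for almost every state. Hence strict trapping persists when the range of $P$ excludes zero.

If zero is interior to the range, a dense orbit changes sign in finite time. This persists by continuous dependence on the parameters.

In the remaining case the torus has a turning point with $P=0$. Such points form a one-dimensional analytic set, so the corresponding values $(\alpha,\beta)$ have measure zero. This proves (iii).

### Fully imbalanced initial state

Assume (6) and take $z_1(0)=1$, $z_2(0)=\pm1$, so that $Z(0)=1$. Define

$$U_m=\Big[\max_{\eta>0}\sum_j\frac{N_j\,\eta}{\eta^2+4K_j^2}\Big]^{-1},\tag{18}$$

$$(U_cN)^2=8\Big[\Delta+\sqrt{\Delta^2+4K_1^2K_2^2}\,\Big],\qquad\Delta=\frac{N_1-N_2}{N}\,(K_1^2-K_2^2),\tag{19}$$

with $U_c>0$.

**Result 3.** *One has $U_m<U_c$. For every $|U|>U_c$,*

$$Z(t)\ge\frac{2\eta_1}{|U|N}-1>0\quad\text{for all }t .$$

*Apart from countably many values of $U$, this bound is the infimum of $Z$, and moreover:*

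- *$\langle Z\rangle=0$ for $|U|<U_m$;*
- *$Z$ changes sign but $\langle Z\rangle\neq0$ for $U_m<|U|<U_c$.*

Exchanging the wells reverses the sign of $P$, so it suffices to treat $U>0$. The initial state is a turning point, with $f=\Pi-U\eta C_0$ and $C_0=\sum_jN_j\Pi_j$. The roots of $f$ solve

$$U\sum_j\frac{N_j}{\eta+\kappa_j^2/\eta}=1 .\tag{20}$$

The real part of each term has the sign of $\mathrm{Re}\,\eta$, so all four roots have positive real part. Hence $S=UN$ and all $\sigma_k=+1$. Real roots exist exactly when $U\ge U_m$.

At most one root can have real part larger than $S/2$. Thus $2\eta_1>S$ is equivalent to $f(UN/2)<0$, that is, to

$$\sum_jN_j\,\frac{U^2N^2-16K_j^2}{U^2N^2+16K_j^2}>0 .$$

Solving this inequality gives $U>U_c$. At $U=U_c$ the root $S/2$ is simple, because the other three roots have positive real parts that sum to $S/2$. So $f$ takes negative values there, and $U_m<U_c$.

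The lower bound on $Z$ now follows from the table. It extends by continuity to the finitely many $U$ for which $R$ has multiple roots.

It remains to show that the frequency ratio is not constant on any interval of $U$. As in Step 4, suppose that a real class $\gamma$ has $I_\gamma\equiv0$. Here $r=\Pi^2-U^2mC_0^2$, and with $\nu=\mathrm iU\tilde\nu$ the curve is

$$\tilde\nu^2=m^2C_0^2-U^{-2}m\Pi^2 .$$

As $U\to\infty$ its six branch points merge in pairs, at $0$, at the zero of $C_0$, and at $\infty$. The three vanishing cycles $\delta_0,\delta_1,\delta_\infty$ are disjoint and span a two-dimensional isotropic subspace $L$. Expand

$$\frac{dm}{\tilde\nu}=\frac{dm}{mC_0}\Big(1+\frac{\Pi^2}{2U^2mC_0^2}+\cdots\Big).$$

Up to sign, the periods over $\delta_0$ and $\delta_\infty$ behave as $2\pi\mathrm i/C_0(0)$ and $\pi\mathrm i/(U^2N^3)$. No non-zero class in $L$ can therefore have an identically vanishing period.

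A loop around $U=\infty$ adds to $\gamma$ the class $\sum_kn_k\langle\gamma,\delta_k\rangle\delta_k\in L$, where the $n_k$ are non-zero and have a common sign. This class has vanishing period, so it is zero. Intersecting it with $\gamma$ gives $\sum_kn_k\langle\gamma,\delta_k\rangle^2=0$. Hence $\gamma\in L^\perp=L$, and $\gamma=0$.

The ratio is thus rational for only countably many $U$. Steps 2 and 3 complete the proof of Result 3.

For $N_1=N_2$, Eq. (19) reads

$$U_cN=4\sqrt{K_1K_2}.\tag{21}$$

By comparison, the best energy test for $Z\ne0$ is $|H|>\sum_j\kappa_jN_j$, which gives $|U|N>2(K_1+K_2)$. It overestimates the crossover by the ratio of the arithmetic to the geometric mean of $K_1$ and $K_2$, and this ratio is unbounded.

### Absence of further constants of motion

**Result 4.** *For any $K_i,N_i>0$, Eq. (2) has a constant of motion that is rational in the spin components and independent of $H$ if and only if $U_{12}=0$ or $U_1=U_2=\pm U_{12}$.*

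For $U_{12}=0$ the two single-species energies are conserved. For $U_1=U_2=\pm U_{12}$ we have $G_1$ if $K_1\ne K_2$, and $X_1X_2+Y_1Y_2+P_1P_2$ if $K_1=K_2$.

We now exclude every other case. By the flip, assume $U_{12}\ne0$ and $U_1U_{12}\ge0$. Call the interaction *degenerate* if $U_1U_2=U_{12}^2$. In that case, after relabelling the species and flipping if needed,

$$h_2=\rho h_1,\qquad0<\rho=U_{12}/U_1<1 .$$

**Leading terms.** Put $u_j=K_j(x_j+\mathrm iy_j)$. The complex rational functions on the two spheres form the field $\mathbb F=\mathbb C(p_1,p_2,u_1,u_2)$. Give $p_j$ weight 1 and $u_j$ weight 2. Then $-\mathrm i\,d/dt=D_0+D_1+D_2$, where the three terms change the weight by $+1$, $-1$ and $-3$:

$$D_0p_j=u_j,\quad D_0u_j=h_ju_j;\qquad D_1p_j=\frac{K_j^2p_j^2}{u_j},\quad D_1u_j=2K_j^2p_j;\qquad D_2p_j=-\frac{K_j^2N_j^2}{u_j},\quad D_2u_j=0 .$$

The leading term of $H$ is $E=Q-u_1-u_2$, where $Q$ is the quadratic part of (3).

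We need a form of Ziglin's lemma. *For any grading in which the four coordinates are homogeneous, the leading terms of a subfield of transcendence degree $d$ generate a field of transcendence degree at least $d$.*

To see this, suppose that the leading terms have transcendence degree $d'$. Some $4-d'$ coordinates are algebraically independent over them. These coordinates are also independent over the subfield, since the leading part of a relation would be a relation. Hence $d+4-d'\le4$.

Consequently, if a second constant of motion exists, there is one, $F$, whose leading term $F^0$ is independent of $E$. It satisfies $D_0F^0=0$.

**The constants of $D_0$.** In the coordinates $(p_1,p_2,E,u_2)$, with $q=Q-E$,

$$D_0=(q-u_2)\,\partial_{p_1}+u_2\,\partial_{p_2}+h_2u_2\,\partial_{u_2}.$$

Regard $q$ as a polynomial in $p_1$ over $\mathbb C(E,p_2)$. It is non-constant, and $q'=h_1$. At a root of $q$, the values of $p_1$ and $p_2$ are algebraically independent. So the roots are simple, and in the non-degenerate case $h_2/h_1$ is not a constant number there.

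Define $L_n\chi=q\chi'+nh_2\chi$ on rational functions of $p_1$. It has two properties.

(a) A non-zero solution of $L_n\chi=0$ requires $nh_2/h_1$ to be an integer at the roots of $q$. Thus $n=0$ in the non-degenerate case. In the degenerate case $n\rho\in\mathbb Z$ and $\chi\propto q^{-n\rho}$.

(b) Let $L_n\chi$ be non-zero and independent of $p_1$. Then $\chi$ can have poles only at the roots of $q$, and a pole of order $k$ requires $kh_1=nh_2$ there. A polynomial $\chi$ of degree $k$ requires $kU_1/2+nU_{12}=0$. Both alternatives are impossible for $n=1$. In the degenerate case they are also impossible for $n=-1$, unless $\rho=1/2$.

In the degenerate case, $w=u_2u_1^{-\rho}$ satisfies $D_0w=0$. In the non-degenerate case only $w^0=1$ will occur.

Suppose that $\Psi\in\mathbb F$ has order $n$ at $u_2=0$ and that $D_0\Psi=O(u_2^{n+2})$. By (a),

$$\Psi=w^n\big[J(E,p_2)+u_2\chi+O(u_2^2)\big].$$

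The next order gives $L_1\chi=-\partial_{p_2}J$. By (b), $\partial_{p_2}J=0$, so

$$\Psi=w^nJ(E)+O(u_2^{n+1}).\tag{22}$$

Apply (22) and the lemma, with the grading by powers of $u_2$, to the constants of $D_0$. If the interaction is non-degenerate, or if $\rho$ is irrational, they are all algebraic over $\mathbb C(E)$. This contradicts the existence of $F^0$.

If $\rho$ is rational with denominator $n_0$, the constants of $D_0$ are algebraic over $\mathbb C(E,W)$, where $W=w^{n_0}$. Only this case remains.

**The next order.** We can write $dF^0=A\,dE+B\,d\log w$, where $A$ and $B\ne0$ are rational constants of $D_0$. Let $F^2$ and $H^2$ be the terms of $F$ and $H$ that lie two weights below the leading ones. Conservation of $F$ and $H$ gives

$$D_1F^0=-D_0F^2,\qquad D_1E=-D_0H^2 .$$

Hence $D_1\log w=-D_0[(F^2-AH^2)/B]$. On the other hand, using $p_1=h_1/U_1-\rho p_2$,

$$D_1\log w=2p_2\,g+\frac{2\rho K_1^2}{U_1}D_0\Big(\frac1{u_1}\Big),\qquad g=\frac{K_2^2}{u_2}+\frac{\rho^2K_1^2}{u_1}.$$

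So $p_2g\in D_0\mathbb F$. The derivation $T=\partial_{p_2}-\rho\,\partial_{p_1}$, taken at fixed $u_1,u_2$, commutes with $D_0$. Applying it, we obtain $\Psi\in\mathbb F$ with

$$D_0\Psi=g .\tag{23}$$

*Case $\rho\ne1/2$.* While the order of $\Psi$ at $u_2=0$ is $n\le-3$, Eq. (22) lets us raise it by subtracting the constant $w^nJ(E)$. Order $-2$ is excluded by (a), since $2\rho\notin\mathbb Z$. The coefficient of $u_2^{-1}$ must then solve $L_{-1}\chi=K_2^2$. This contradicts (b).

*Case $\rho=1/2$.* Here $W=u_2^2/u_1$. The function $\mu=T\Psi$ is a constant of $D_0$, so it is algebraic in $E,W$ and $T\mu=0$. Therefore $\tilde\Psi=\Psi-\mu p_2$ depends only on $h_1,u_1,u_2$, and $D_0\tilde\Psi=g-\mu u_2$.

Fix generic values of $E$ and $W$, and write $s=u_2$. On the conic $h_1^2=2U_1(E+s+s^2/W)$ we obtain

$$d\tilde\Psi=\Big(\frac{K_2^2}{s}+\frac{K_1^2W}{4s^2}-\mu s\Big)\frac{2\,ds}{h_1s}.$$

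An exact differential has no residues. The residue at $s=\infty$ forces $\mu=0$. The residue at $s=0$ is then a non-zero multiple of

$$3K_1^2W-(4K_1^2+16K_2^2)E,$$

which does not vanish for generic $E,W$. This contradiction completes the proof of Result 4.

### Relation to experiments

Condition (6) is approached by two hyperfine states with nearly equal scattering lengths, as in $^{87}$Rb [6], in a trap with a state-dependent barrier. The fully imbalanced state requires no control of the relative phases. For $N_1=N_2$ and $K_2=4K_1$, Eq. (21) places the onset of strict trapping at $UN=8K_1$, while the energy test gives $10K_1$. In the interval $U_m<U<U_c$, the same measurement should show sign changes together with a non-zero average.

## 3. Conclusions

We have obtained the optimal energy criterion for MQST of each species at arbitrary parameters. It corrects the crossover of [5] at strong intra-species interaction and adds a low-energy branch.

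For interactions of equal strength and unequal tunnelling, we have given necessary and sufficient conditions, valid for almost every initial state, both for a non-zero average imbalance and for strict trapping. We have also given the exact range of the imbalance and explicit crossovers for a fully imbalanced mixture. We have proved that no other coupled junction possesses a second rational constant of motion.

All these results concern the two-mode mean-field equations. We have not estimated the size of the neighbourhood in Result 2(iii). Far from the integrable interactions, the fate of an individual orbit inside the energy window (4) remains open.
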